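# Removal of accidental degeneracy of eigenvalues of connection matrix of d-dimensional Ising system by long-range interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multiplicities of the eigenvalues of Ising connection matrices on periodic $d$-dimensional lattices of size $L$. Our main result concerns the power-law interaction $1/r^s$. For every $d$ and every rational $s>0$, we prove that for all sufficiently large $L$ two eigenvalues coincide only when a symmetry of the lattice forces them to. This gives the exact degeneracy of every eigenvalue for the $1/r$, $1/r^3$ and $1/r^6$ laws, on isotropic and anisotropic lattices. The result is arithmetic in nature: for $d\ge2$ and large $L$, level crossings occur in any prescribed interval of real exponents. For a generic interaction with $m\le d$ coordination shells, we show that the largest degeneracy has exact order $L^{\lfloor d/\rho\rfloor}$, where $\rho$ is the smallest divisor of $L$ exceeding $m$.

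## 1. Introduction

The connection matrix of a periodic Ising system is diagonalized by plane waves. Kryzhanovsky and Litinskii [1] wrote down its eigenvalues for an arbitrary long-range interaction, and later solved the inverse problem [2]. They observed that reflections and permutations of the axes produce a degeneracy that survives any such interaction with these symmetries. This gives a lower bound for the multiplicities. Wave vectors that are not related by a symmetry may also share an eigenvalue, and we call this degeneracy *accidental*.

Accidental degeneracy has been studied mainly for nearest neighbors. Xie, Zhao and Zhao [3] proved that on the square lattice a nonzero eigenvalue has multiplicity at most 24. In $d$ dimensions they obtained the bound $C_dL^{d/p}$, where $p$ is the smallest prime factor of $L$. Xue [4] bounded multiplicities for rings with a small number of couplings. Najafgholizadeh and Afsharchi [5] counted the accidentally degenerate modes of the square lattice. All these works use vanishing sums of a limited number of roots of unity. With a power-law interaction an eigenvalue is a sum of $L^d-1$ weighted roots of unity, so these methods do not apply. We know of no earlier determination of the multiplicities in this case for $d\ge2$.

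In this paper we prove that a power law with any rational exponent removes all accidental degeneracy on large lattices (Theorem 2). We also find how the accidental degeneracy disappears when coordination shells are included one by one (Theorem 1).

Section 2 deals with interactions of finite range and Section 3 with the power law. In Section 4 we discuss the results and their limits.

## 2. Degeneracy for interaction of finite range

### 2.1. Eigenvalues and symmetry degeneracy

Let $L\ge3$ be odd or even. As in [1], the displacement between two spins is measured along each axis by the shorter way around the lattice. It therefore belongs to $\Lambda_L=\mathbb Z^d\cap(-L/2,L/2]^d$. We suppose that the coupling $w(x)$ depends only on the distance

$$\|x\|=(q_1x_1^2+\dots+q_dx_d^2)^{1/2},$$

where $q_i>0$ are the squared lattice spacings. The isotropic lattice has all $q_i=1$.

Put $\mathbb T=\mathbb R/2\pi\mathbb Z$. The wave vectors form the set $\Theta_L=\{\theta\in\mathbb T^d:L\theta=0\}$, and the eigenvalues are

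$$\mu_L(\theta)=\sum_{x\in\Lambda_L\setminus\{0\}}w(x)e^{\mathrm i\theta\cdot x},\qquad\theta\in\Theta_L.\tag{1}$$

For odd $L$ this is Eq. (14) of [1].

We call $\theta,\theta'\in\mathbb T^d$ *equivalent*, and write $\theta\sim\theta'$, if they differ by sign changes and permutations of axes with equal $q_i$. Equivalent vectors have equal eigenvalues, so we may take $\theta\in[0,\pi]^d$.

Split the axes into groups $I$ with equal $q_i$. Let $n_{I,\varphi}$ be the number of $i\in I$ with $\theta_i=\varphi$, and let $z$ be the number of components equal to $0$ or $\pi$. The number of vectors equivalent to $\theta$ is

$$N(\theta)=2^{d-z}\prod_I\frac{|I|!}{\prod_\varphi n_{I,\varphi}!}.\tag{2}$$

There is no accidental degeneracy precisely when each $\mu_L(\theta)$ has multiplicity $N(\theta)$.

### 2.2. Coordination shells

In the rest of this Section the lattice is isotropic. We put

$$S_n(\theta)=\sum_{x\in\Lambda_L,\ \|x\|^2=n}e^{\mathrm i\theta\cdot x},\qquad p_k(\theta)=\sum_{i=1}^d\cos k\theta_i .$$

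The following lemma is a form of the classical theorem on symmetric polynomials. The corresponding fact for $d=2$ is used in [5].

**Lemma 1.** *Let $1\le m\le d$ and $\theta,\theta'\in\Theta_L$. The sums $S_1,\dots,S_m$ agree at $\theta$ and $\theta'$ if and only if $p_1,\dots,p_m$ do. For $m=d$ this happens if and only if $\theta\sim\theta'$.*

*Proof.* Put $\lambda_i=2\cos\theta_i$. After summing over signs, the vectors $x$ with given $|x_1|,\dots,|x_d|$ contribute to $S_n$ a polynomial in the $\lambda_i$ of degree $\sum|x_i|$. This degree is less than $n$ unless all $|x_i|\le1$. Hence for $n\le d$ the sum $S_n$ is the elementary symmetric polynomial $e_n(\lambda)$ plus a symmetric polynomial of lower degree.

Similarly, $2p_k$ is $\sum\lambda_i^k$ plus a symmetric polynomial of lower degree. By Newton's identities, each of the two lists determines and is determined by $e_1,\dots,e_m$. For $m=d$ these determine the $\lambda_i$ up to order. ∎

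### 2.3. Largest degeneracy

**Theorem 1.** *Let $1\le m\le d$ and $L>\max(m,2)$, and let $\rho$ be the smallest divisor of $L$ exceeding $m$. Suppose that $w(x)=w_n$ for $\|x\|^2=n\le m$, and that $w(x)=0$ at larger distances. Then the largest multiplicity $M_L$ of an eigenvalue satisfies*

$$M_L\ge L^{\lfloor d/\rho\rfloor}.$$

*If $w_1,\dots,w_m$ are linearly independent over $\mathbb Q(e^{2\pi\mathrm i/L})$, then also*

$$M_L\le C_dL^{\lfloor d/\rho\rfloor},$$

*and for $\rho>d$ there is no accidental degeneracy. The constant $C_d$ depends only on $d$.*

Almost every choice of the couplings satisfies the independence condition for all $L$ at once. For $m=1$ the condition just says that $w_1\ne0$.

*Proof.* i) We begin with the lower bound. Form $\theta$ from $\lfloor d/\rho\rfloor$ blocks $(\varphi+2\pi j/\rho)_{j=0}^{\rho-1}$ and set the remaining components to zero. In each block $\varphi$ may take $L$ values, and a block contributes nothing to $p_1,\dots,p_m$. By Lemma 1, all these vectors have the same eigenvalue.

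ii) Suppose that $L$-th roots of unity $z_j$ and integers $n_j$ satisfy $\sum n_jz_j^k=0$ for $1\le k\le m$. Then the same is true for $1\le k<\rho$. Indeed, $g=\gcd(k,L)$ is a divisor of $L$ less than $\rho$, so $g\le m$. Since $k\equiv gu\pmod L$ for a unit $u$, the relation for $k$ is a Galois conjugate of the relation for $g$. (Conjugation and power sums are combined in a similar way in [3].)

Now assume the independence condition. By Lemma 1, the equality $\mu_L(\theta)=\mu_L(\theta')$ is equivalent to

$$p_k(\theta)=p_k(\theta'),\qquad k=1,\dots,m.\tag{3}$$

If $\rho>d$, then (3) extends to all $k\le d$, and $\theta\sim\theta'$.

iii) For the upper bound we use Laurent's theorem [6] in the following form. If $V\subset\mathbb T^D$ is the common zero set of finitely many trigonometric polynomials, then its points of finite order lie in finitely many cosets of closed subgroups, each coset being contained in $V$.

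We apply it to the system (3) in $\mathbb T^{2d}$, which does not involve $L$, and then fix $\theta'$. The solutions $\theta\in\Theta_L$ lie in at most $C_d$ cosets of subtori of $\mathbb T^d$, and $p_1,\dots,p_m$ are constant on each coset. Let $\theta+H$ be one of them, with $\theta\in\Theta_L$. It contains $L^{\dim H}$ points of $\Theta_L$, so it suffices to prove that $\dim H\le d/\rho$.

Let $\chi_i$ be the $i$-th coordinate character of $H$. Divide the indices with nontrivial $\chi_i$ into classes according to the pair $\{\chi_i,\chi_i^{-1}\}$. The $\chi_i$ generate the character group of $H$, so there are at least $\dim H$ classes.

This group has no torsion. Hence only the class of $\chi$ contributes to the coefficient of $\chi^k$ in the restriction of $p_k$ to $\theta+H$. That coefficient vanishes, which gives

$$\sum_{i\in\text{class}}e^{\pm\mathrm ik\theta_i}=0,\qquad k=1,\dots,m,$$

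with signs independent of $k$. By ii), the same holds for all $1\le k<\rho$. If the class had fewer than $\rho$ elements, Newton's identities would make the product of these roots of unity zero. So each class has at least $\rho$ elements, and $\rho\dim H\le d$. ∎

The independence condition cannot be dropped. For example, take $d=2$, $w_1=1$ and $w_2=1/2$, which is the law $1/r^2$ cut off after two shells. Then

$$\mu_L(\theta)=2(1+\cos\theta_1)(1+\cos\theta_2)-2,$$

and for even $L$ the eigenvalue $-2$ has multiplicity $2L-1$. The full $1/r^2$ law has rational couplings too, so it requires a different argument.

## 3. Degeneracy for power-law interaction

In this Section we prove the main result.

**Theorem 2.** *Let $d\ge1$, let $s,q_1,\dots,q_d$ be positive rational numbers, and let $w(x)=\|x\|^{-s}$. There is a number $L_0$ such that for all $L\ge L_0$ and all $\theta,\theta'\in\Theta_L$,*

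$$\mu_L(\theta)=\mu_L(\theta')\iff\theta\sim\theta'.$$

*Thus the multiplicity of every eigenvalue is given exactly by Eq. (2).*

We first expand $\mu_L(\theta)$ in powers of $L$ and show that the coefficients determine $\theta$ up to equivalence. This part is valid for all real $s>0$. We then use Galois conjugation to show that accidental coincidences for infinitely many $L$ would force the coefficients to agree at two inequivalent points.

After rescaling, we may assume that the $q_i$ are integers. We put $\sigma=s/2$ and fix the parity of $L$. The letters $C,c$ denote positive constants that depend only on $d$, $s$, the $q_i$ and a parameter $\delta\in(0,1)$.

### 3.1. 1D sums

We use the standard representation of lattice sums by Gaussians (see, for example, [7] and references therein):

$$\Gamma(\sigma)\mu_L(\theta)=\int_0^\infty u^{\sigma-1}\Big(\prod_ig_L(q_iu,\theta_i)-1\Big)du,\qquad g_L(u,\varphi)=\sum_{-L/2<k\le L/2}e^{-uk^2+\mathrm ik\varphi}.\tag{4}$$

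The corresponding infinite sum is

$$\vartheta(u,\varphi)=\sum_{k\in\mathbb Z}e^{-uk^2+\mathrm ik\varphi}=\sqrt{\pi/u}\sum_{n\in\mathbb Z}e^{-(\varphi+2\pi n)^2/4u}.\tag{5}$$

Let $a_0=0$ for even $L$ and $a_0=1/2$ for odd $L$, and let $A=\{a_0,a_0+1,\dots\}$. Put $\beta(0,\varphi)=1$ and $\beta(a,\varphi)=2\cos a\varphi$ for $a>0$. For real $t\ge1$ and $\varphi\in[0,\pi]$ we define

$$G(u,t,\varphi)=\mathbf 1_{\varphi=0}\sqrt{\pi/u}-\sum_{a\in A}\beta(a,\varphi)e^{-u(t+a)^2}.\tag{6}$$

If $t=L/2$ and $L\varphi\in2\pi\mathbb Z$, then $\cos t\varphi=\pm1$ and $\sin t\varphi=0$. Collecting the terms of (5) that are missing from $g_L$, we get

$$\begin{aligned}g_L&=\vartheta-\cos(t\varphi)\sum_{a\in A}\beta(a,\varphi)e^{-u(t+a)^2}\\&=\cos(t\varphi)\,G+\big(\vartheta-\mathbf 1_{\varphi=0}\sqrt{\pi/u}\big).\end{aligned}\tag{7}$$

**Lemma 2.** *For $\varphi\in\{0\}\cup[\delta,\pi]$, $v>0$, $t\ge1$ and $J\ge0$,*

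$$t^{-1}G(v/t^2,t,\varphi)=\sum_{0\le j<J}\gamma_j(v,\varphi)t^{-2j}+R_J(v,t,\varphi)t^{-2J}.$$

*The functions $\gamma_j$ are continuous, $\gamma_0=0$ for $\varphi\ne0$, and*

$$|\gamma_0|,|R_0|\le C,\qquad|\gamma_J|,|R_J|\le C^J(2J)!\,e^{-v/2}\quad(J\ge1).\tag{8}$$

*Proof.* Put $u=v/t^2$, $\psi(y)=e^{-vy^2}$ and $k_n=\varphi+2\pi n$, and write

$$\mathcal I_\kappa[f]=\int_0^\infty f(1+y)\cos\kappa y\,dy.$$

The sum in (6) is the sum of $e^{-u(t+|a|)^2+\mathrm ia\varphi}$ over $a\in a_0+\mathbb Z$. By Poisson's formula it equals

$$2t\sum_{n\in\mathbb Z}(-1)^{2a_0n}\,\mathcal I_{k_nt}[\psi].$$

A term with $k_n=0$ occurs only for $\varphi=0$. Together with $\sqrt{\pi/u}$ it gives $\gamma_0=2\int_0^1\psi\,dy$.

To the other terms we repeatedly apply the identity $\mathcal I_\kappa[f]=-\kappa^{-2}(f'(1)+\mathcal I_\kappa[f''])$. For $j,J\ge1$ we obtain

$$\gamma_j=2(-1)^{j+1}\psi^{(2j-1)}(1)\sum_{k_n\ne0}\frac{(-1)^{2a_0n}}{k_n^{2j}},\qquad|R_J|\le4\sum_{k_n\ne0}k_n^{-2J}\int_1^\infty|\psi^{(2J)}|\,dy.$$

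On the circle $|z-y|=y/4$ we have $\operatorname{Re}z^2\ge y^2/2$. Cauchy's estimate therefore gives $|\psi^{(n)}(y)|\le n!(4/y)^ne^{-vy^2/2}$. Since $R_0=\gamma_0+R_1t^{-2}$, all the bounds (8) follow. ∎

### 3.2. Eigenvalues on hypercube

Let $\Omega_\delta$ be the set of nonzero $\theta$ with all components in $\{0\}\cup[\delta,\pi]$. We define

$$Z(\theta)=\int_0^\infty u^{\sigma-1}\Big(\prod_i\vartheta(q_iu,\theta_i)-1\Big)du,\qquad T_\theta(t)=\int_0^\infty u^{\sigma-1}\prod_iG(q_iu,t,\theta_i)\,du.$$

Up to a factor, $Z$ is the Epstein zeta function. Using the first series in (5) for $u\ge1$ and the second for $u\le1$, we see that it is real analytic on $\mathbb T^d\setminus\{0\}$.

**Lemma 3.** *There are functions $b_j(\theta)$, continuous on each $\Omega_\delta$, such that for $\theta\in\Omega_\delta$, $t\ge1$ and $J\ge1$,*

$$\Big|T_\theta(t)-\sum_{1\le j<J}b_j(\theta)t^{d-s-2j}\Big|\le C^J(2J)!\,t^{d-s-2J}.\tag{9}$$

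*If in addition $\theta\in\Theta_L$, then*

$$\Gamma(\sigma)\mu_L(\theta)=Z(\theta)+\varepsilon_L(\theta)T_\theta(L/2)+O(e^{-cL}),\tag{10}$$

*uniformly in $\theta$, where $\varepsilon_L(\theta)=\prod_i\cos(L\theta_i/2)=\pm1$.*

*Proof.* The product of two expansions with coefficients $\gamma_j,\tilde\gamma_j$ has the $J$-th coefficient $\sum_{j\le J}\gamma_j\tilde\gamma_{J-j}$ and the remainder

$$\sum_{j<J}\gamma_j\tilde R_{J-j}+R_J\tilde R_0.$$

Since $(2j)!(2J-2j)!\le(2J)!$, the bounds (8) are preserved under multiplication, with a larger $C$. They therefore hold for $t^{-d}\prod_iG(q_iv/t^2,t,\theta_i)$. The zeroth coefficient of this product vanishes because $\theta\ne0$. Substituting $u=v/t^2$ and integrating over $v$ gives (9). The $b_j$ are continuous by dominated convergence.

Now put $t=L/2$. The error in (10) is the integral of

$$u^{\sigma-1}\Big(\prod g_L-\prod\vartheta-\varepsilon_L\prod G\Big).$$

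For $u\ge1/t$, the first line of (7) gives $|\prod g_L-\prod\vartheta|\le Ct^de^{-ut^2}$. The product expansion with $J=1$ gives $|\prod G|\le Ct^de^{-ut^2/2}$.

For $u\le1/t$, the second line of (7), Eq. (5) and the bound $|g_L|\le2t$ give $|\prod g_L-\varepsilon_L\prod G|\le Ct^de^{-c/u}$. Also $|\prod\vartheta|\le Ce^{-c/u}$, because some $\theta_i\ge\delta$.

Both ranges contribute $O(e^{-cL})$. ∎

If no component of $\theta$ is zero, every factor has $\gamma_0=0$. Then $b_j(\theta)=0$ for $j<d$, and

$$\Gamma(\sigma)\mu_L(\theta)=Z(\theta)+O(L^{-d-s}),\qquad\theta\in\Theta_L\cap[\delta,\pi]^d.\tag{11}$$

### 3.3. Recovery of wave vector

The next lemma is the central step. Its first half follows the idea of Watson's uniqueness theorem for asymptotic series [8].

**Lemma 4.** *Let $\theta,\theta'\in\Omega_\delta$, with no component equal to $\pi$ if $a_0=1/2$. Let $\eta=\pm1$. If $b_j(\theta)=\eta b_j(\theta')$ for all but finitely many $j$, then $\theta\sim\theta'$.*

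*Proof.* i) Consider the finite sum $E(t)=\sum_j(b_j(\theta)-\eta b_j(\theta'))t^{d-s-2j}$, and put

$$D=T_\theta-\eta T_{\theta'}-E.$$

By (9), we have $|D(t)|\le2t^d(2\sqrt CJ/t)^{2J}$ for all large $J$. The choice $J=\lfloor t/(2e\sqrt C)\rfloor$ gives

$$D(t)=O(e^{-ct}),\qquad t\to+\infty.\tag{12}$$

ii) We next represent the $d$-th derivative of $T_\theta$ by a convergent series. Let $B$ run over the sets of axes that contain all $i$ with $\theta_i\ne0$, and put $h=d-|B|\le d-1$. For $a\in A^B$ let

$$Q(t)=Q_{B,a}(t)=\sum_{i\in B}q_i(t+a_i)^2,\qquad\beta_\theta(a)=\prod_{i\in B}\beta(a_i,\theta_i).$$

Multiplying out the factors (6), we obtain for $t>1$

$$T_\theta^{(d)}(t)=\sum_B(-1)^{|B|}\prod_{i\notin B}(\pi/q_i)^{1/2}\sum_{a\in A^B}\beta_\theta(a)F_{B,a}(t),\tag{13}$$

where

$$\begin{aligned}F_{B,a}&=\int_0^\infty u^{\sigma-h/2-1}\partial_t^de^{-uQ}\,du\\&=\sum_{d/2\le j\le d}\frac{(-1)^jd!\,\Gamma(\sigma+j-h/2)}{(2j-d)!\,(d-j)!\,2^{d-j}}\;\frac{(Q')^{2j-d}(Q'')^{d-j}}{Q^{\sigma+j-h/2}}.\end{aligned}\tag{14}$$

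To justify (13), note that each term of (14) comes from an absolutely convergent integral, since $j>h/2$. Each term is $O((t+|a|)^{-|B|-s})$, which is summable over $A^B$. Fubini's theorem, applied against a test function of $t$, gives (13) in the sense of distributions. The right side is continuous, so (13) holds in the usual sense.

iii) We show that $D$ vanishes identically. By the Cauchy–Schwarz inequality, the zeros of $Q$ are a conjugate pair $\tau,\bar\tau$, possibly equal. With all sums taken over $B$,

$$|\tau|^2=\frac{\sum q_ia_i^2}{\sum q_i},\qquad-\operatorname{Re}\tau=\frac{\sum q_ia_i}{\sum q_i}.$$

Since $a_i\ge0$ and $q_i\ge1$, we have $(\sum q_ia_i)^2\ge\sum q_ia_i^2$. Hence $-\operatorname{Re}\tau\ge|\tau|/\sqrt q$, where $q=q_1+\dots+q_d$. All the zeros thus lie within the angle $\omega=\arccos q^{-1/2}<\pi/2$ of the negative real axis.

Choose $\alpha$ with $\pi/2<\alpha<\pi-\omega$. In the sector $|\arg(t-1)|\le\alpha$ we have $|t|\ge c$ and $|Q(t)|\ge c(|t|+|a|)^2$. So (13) converges there to a bounded analytic function. Integrating $d$ times, we extend $D$ analytically to this sector, with at most polynomial growth.

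For a large integer $n$, the function

$$f(z)=(1+z)^{-n}D(1+z^{2\alpha/\pi})$$

is then bounded and analytic in the right half-plane and continuous up to its boundary. Since $2\alpha/\pi>1$, Eq. (12) shows that it decays faster than any exponential on the positive axis.

Fix $M>0$. The Phragmén–Lindelöf principle in each of the two quadrants shows that $e^{Mz}f(z)$ is bounded. The same principle in the half-plane then gives $|e^{Mz}f(z)|\le\sup|f|$. Letting $M\to\infty$, we get $f=0$. Consequently

$$T_\theta^{(d)}-\eta T_{\theta'}^{(d)}=E^{(d)}.\tag{15}$$

iv) Now we compare the singularities in (15). Let $\tau\ne0$ be a zero of some $Q$ with $h=0$. Every $Q_{B,a}$ that vanishes at $\tau$ does so with the same multiplicity $\nu$, namely $\nu=2$ for real $\tau$ and $\nu=1$ otherwise.

Only finitely many $Q_{B,a}$ have a zero in any given bounded set. We can therefore continue (15) term by term along a polygonal path from $t=2$ to $\tau$ that avoids $0$ and all the other zeros. As $t\to\tau$, both $E^{(d)}$ and the sum of the terms with $Q(\tau)\ne0$ remain bounded. By (14), each of the finitely many remaining terms is

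$$O\big(|t-\tau|^{-d-\nu(\sigma-h/2)}\big).$$

Those with $h=0$ all have the same polynomial $Q=q(t-\tau)(t-\bar\tau)$. They are multiples of the single function $\Gamma(\sigma)\partial_t^dQ^{-\sigma}$, which has exact order $|t-\tau|^{-d-\nu\sigma}$. This dominates the terms with $h\ge1$, so its total coefficient is zero. We have proved that

$$\sum_{a\in A^d:\ Q_a=Q}\big(\beta_\theta(a)-\eta\beta_{\theta'}(a)\big)=0\qquad\text{for every }Q\ne qt^2,\tag{16}$$

where $Q_a$ corresponds to the full set of axes.

v) Finally, write $a_i=a_0+n_i$. The polynomial $Q_a$ determines and is determined by the pair $(\sum q_in_i,\sum q_in_i^2)$. We introduce the formal power series

$$H_\theta(X,Y)=\prod_{i=1}^d\ \sum_{n\ge0}\beta(a_0+n,\theta_i)X^{q_in}Y^{q_in^2}.$$

By (16), the difference $H_\theta-\eta H_{\theta'}$ is a constant. The constant term of $H_\theta$ is $P=\prod_i\beta(a_0,\theta_i)>0$. We denote that of $H_{\theta'}$ by $P'$.

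Let $I$ be the group of axes on which $q_i$ takes its smallest value $q_*$, and let $k\ge1$. If $\sum q_in_i=q_*k$, then all $n_i\le k$, and so $\sum q_in_i^2\le q_*k^2$. Equality holds only when $n_i=k$ for one $i\in I$ and all the other $n_i$ vanish. Comparing the coefficients of $X^{q_*k}Y^{q_*k^2}$, we find

$$P\sum_{i\in I}\frac{\cos((a_0+k)\theta_i)}{\beta(a_0,\theta_i)}=\eta P'\sum_{i\in I}\frac{\cos((a_0+k)\theta'_i)}{\beta(a_0,\theta'_i)},\qquad k\ge1.$$

For the allowed values of $\varphi\in[0,\pi]$, the sequences $\cos((a_0+k)\varphi)$ are nonzero combinations of $e^{\pm\mathrm ik\varphi}$, so they are linearly independent. In the notation of Eq. (2), this gives $Pn_{I,\varphi}=\eta P'n'_{I,\varphi}$ for every $\varphi$.

Summing over $\varphi$, we get $P=\eta P'$. Hence $\eta=1$, $H_\theta=H_{\theta'}$, and the components of $\theta$ and $\theta'$ in $I$ agree up to order. We cancel the corresponding factors and repeat the argument with the next group of axes. In the end we obtain $\theta\sim\theta'$. ∎

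### 3.4. Conjugate wave vectors

The rationality of $s$ enters only through the next lemma. Its proof is a standard trace argument for real radicals.

**Lemma 5.** *Let $s$ be rational and let $k$ be coprime to $L$. If $\mu_L(\theta)=\mu_L(\theta')$, then $\mu_L(k^2\theta)=\mu_L(k^2\theta')$.*

*Proof.* Call a positive number a radical if some positive integer power of it is rational. The couplings in (1) are radicals, so the real number field $K$ that they generate is spanned over $\mathbb Q$ by radicals. Put $\zeta=e^{2\pi\mathrm i/L}$ and $K_0=K\cap\mathbb Q(\zeta)$.

Let a radical $y\in K$ have degree $n$ over $K_0$. All its conjugates have modulus $y$, so the constant term of its minimal polynomial is $\pm y^n$. This polynomial is therefore $X^n-y^n$, and $\operatorname{Tr}_{K/K_0}y=0$ unless $y\in K_0$. Taking traces, we see that $K_0$ is spanned by the radicals it contains.

The field $K_0$ is real and Galois over $\mathbb Q$. Each of its automorphisms thus sends every such radical $y$ to $\pm y$. It follows that the automorphism $\zeta\mapsto\zeta^{k^2}$, being a square, fixes $K_0$ pointwise. It then extends to an automorphism of $K(\zeta)$ over $K$, which sends $\mu_L(\theta)$ to $\mu_L(k^2\theta)$ for every $\theta$. ∎

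We also need a variant, for squares, of the well-known equidistribution of Galois orbits of points of finite order (see [9]).

**Lemma 6.** *Let $\xi_n\in\mathbb T^{2d}$ satisfy $L_n\xi_n=0$. After passing to a subsequence, all $\xi_n$ lie in a coset $\mathcal C$ of a subtorus, possibly of dimension zero, with the following property. Every nonempty open subset of $\mathcal C$ contains, for all large $n$, a point $k^2\xi_n$ with $\gcd(k,L_n)=1$.*

*Proof.* Among the subgroups of $\mathbb Z^{2d}$ that annihilate $\xi_n$ for infinitely many $n$, choose a maximal one, $\Delta$, and keep only those $n$. Then any $x\notin\Delta$ annihilates $\xi_n$ for only finitely many $n$.

Let $H\subset\mathbb T^{2d}$ be the annihilator of $\Delta$. Let $H_0$ be its identity component and $\ell=[H:H_0]$. We pass to a subsequence lying in one coset $\mathcal C$ of $H_0$.

Let $\nu_n$ be the distribution of $k^2\xi_n\in H$, where $k$ is a uniformly chosen unit modulo $\ell L_n$. The values $k\equiv1\pmod\ell$ show that $\nu_n(\mathcal C)\ge1/\ell$.

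Suppose that the character $x\in\mathbb Z^{2d}$ is nontrivial on $H_0$. No positive multiple of $x$ lies in $\Delta$, so the order $r$ of $e^{\mathrm ix\cdot\xi_n}$ tends to infinity with $n$. The Fourier coefficient of $\nu_n$ at $x$ is the mean of $e^{2\pi\mathrm ibk^2/r}$ over the units modulo $r$, where $\gcd(b,r)=1$.

We use Möbius inversion and the Gauss sum bound

$$\Big|\sum_{k\bmod m}e^{2\pi\mathrm iak^2/m}\Big|^2\le m\gcd(2a,m).$$

They show that the sum over the units is at most $\sqrt{2r}$ times the number of divisors of $r$. The number of units is $r^{1-o(1)}$, so the mean tends to zero.

Every weak limit of the $\nu_n$ is therefore invariant under $H_0$. Its restriction to $\mathcal C$ is a positive multiple of the uniform measure. Since $\mathcal C$ is open in $H$, we get $\liminf\nu_n(U)>0$ for every nonempty open $U\subset\mathcal C$. ∎

### 3.5. Proof of Theorem 2

Suppose that the theorem is false. Then there are sizes $L_n\to\infty$ of the same parity and inequivalent pairs $\xi_n=(\theta_n,\theta'_n)$ with $\mu_{L_n}(\theta_n)=\mu_{L_n}(\theta'_n)$. The couplings are positive, so $\mu_L(0)$ is strictly larger than all the other eigenvalues. Hence $\theta_n,\theta'_n\ne0$.

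Let $\mathcal C$ be the coset given by Lemma 6. The inequivalent pairs form an open set that meets $\mathcal C$. Each coordinate on $\mathcal C$ is either constant or an open map to $\mathbb T$. So there is a nonempty open set $U\subset\mathcal C$ of inequivalent pairs on which the nonconstant coordinates stay away from $0$ and $\pi$.

The constant coordinates are those of $\xi_n$, and they differ from $\pi$ if $L_n$ is odd. Thus, for a small $\delta$, every pair in $U$ satisfies the conditions on $\theta,\theta'$ in Lemma 4 once it is brought into $[0,\pi]^{2d}$ by sign changes. We evaluate $b_j$ and $\varepsilon_L$ after this reduction, which is continuous.

Call $(\theta,\theta')\in U\cap\Theta_L^2$ a *coincidence of size $L$* if $\mu_L(\theta)=\mu_L(\theta')$. By Lemmas 5 and 6, every point of $U$ is a limit of coincidences of sizes $L_n\to\infty$.

For each pair of signs $(\varepsilon,\varepsilon')$, consider the points of $U$ that are such limits along a subsequence with $\varepsilon_L(\theta)=\varepsilon$ and $\varepsilon_L(\theta')=\varepsilon'$. These four sets are closed in $U$ and cover it. One of them has nonempty interior, and we replace $U$ by this interior.

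By Lemma 3, the coincidences with these signs satisfy, for every fixed $J$ and $t=L/2$,

$$0=Z(\theta)-Z(\theta')+\sum_{1\le j<J}\big(\varepsilon b_j(\theta)-\varepsilon'b_j(\theta')\big)t^{d-s-2j}+O(t^{d-s-2J}).\tag{17}$$

We collect equal powers of $t$. The resulting coefficients are continuous functions on $U$, and we claim that they all vanish identically.

If not, take the highest power whose coefficient is not identically zero, and a point of $U$ where this coefficient is nonzero. Approach that point by coincidences with the chosen signs and with sizes tending to infinity. They lie in $U$, so the coefficients of all higher powers vanish at them exactly. Take $J$ large, divide (17) by the chosen power and pass to the limit. The coefficient then vanishes at our point, a contradiction.

Thus $b_j(\theta)=\varepsilon\varepsilon'b_j(\theta')$ on $U$ for all $j$ with $2j\ne d-s$. By Lemma 4, the pairs in $U$ are equivalent. This contradicts the choice of $U$ and proves Theorem 2. ∎

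### 3.6. Real exponents

The following statement describes what happens when $s$ varies continuously.

**Proposition.** *Let $w(x)=\|x\|^{-s}$ on the isotropic lattice.*

*i) For all $s>0$ outside a countable set, there is no accidental degeneracy for any $L\ge3$.*

*ii) Let $d\ge2$, and fix an open interval of positive exponents. For every sufficiently large $L$, accidental degeneracy occurs at some $s$ in this interval.*

*Proof.* i) If $\theta\not\sim\theta'$, then by Lemma 1 the finite sum $\sum_n(S_n(\theta)-S_n(\theta'))n^{-s/2}$ has a nonzero coefficient. It therefore has only finitely many real zeros.

ii) Choose $s_1,s_2$ in the interval so that none of $s_1$, $s_2$, $s_1-s_2$ is an integer. Let $Z_1,Z_2$ be the corresponding functions $Z$.

In the integral over $u\le1$, the term $(\pi/u)^{d/2}e^{-|\theta|^2/4u}$ gives an incomplete gamma function. All the other contributions are analytic at $\theta=0$. Hence near the origin

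$$Z_k(\theta)=\pi^{d/2}2^{d-s_k}\Gamma\Big(\frac{d-s_k}2\Big)|\theta|^{s_k-d}+Y_k(\theta),\tag{18}$$

with $Y_k$ analytic.

Suppose that $\nabla Z_1\wedge\nabla Z_2=0$ throughout $(0,\pi)^d$. Along a ray from the origin, this expression is a sum of three series in powers of $|\theta|$. Their exponents lie in $s_1+\mathbb Z$, $s_2+\mathbb Z$ and $\mathbb Z$, so each series vanishes separately.

The first one gives $\theta\wedge\nabla Z_2=0$ on an open set. By analyticity this holds on the whole connected set $\mathbb R^d\setminus2\pi\mathbb Z^d$. By periodicity, $\nabla Z_2$ is then parallel to every coordinate axis. It is therefore zero, which contradicts (18).

So the map $(Z_1,Z_2)$ has rank two somewhere in $(0,\pi)^d$. In particular, there are points with $Z_1(\theta)>Z_1(\theta')$ and $Z_2(\theta)<Z_2(\theta')$. By (11), for large $L$ the eigenvalues at nearby points of $\Theta_L$ satisfy the same inequalities. These points are inequivalent, and their eigenvalues cross between $s_1$ and $s_2$. ∎

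## 4. Discussion and conclusions

The conclusion of [1] that a long-range interaction preserves the degeneracy is correct for the part that is due to symmetry. The accidental part, which can be much larger, behaves differently.

First, a power law with a rational exponent removes it completely on large lattices. In the isotropic case the matrix then has exactly $\binom{\lfloor L/2\rfloor+d}{d}$ distinct eigenvalues. The largest multiplicity is $2^dd!$, that is, 8 for the square lattice and 48 for the cubic one. For nearest neighbors and even $L$ it is of order $L^{\lfloor d/2\rfloor}$. (The order $L^{d-1}$ stated in [1] is too large for $d\ge3$, as already follows from [3].) Theorem 2 includes the slowly decaying interactions with $s\le d$, whose lattice sums do not converge absolutely.

Second, for generic couplings the accidental degeneracy disappears shell by shell. For $m=1$, Theorem 1 gives the bound of [3] with the exponent rounded down and matched from below. With $m$ shells the worst sizes have degeneracy of order $L^{\lfloor d/(m+1)\rfloor}$. Exactly $d$ shells are needed to remove the accidental degeneracy for all $L$.

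Third, Theorem 2 does not come from a fixed ordering of the levels. By the Proposition, for $d\ge2$ no single threshold $L_0$ serves all real exponents in an interval.

Our results have some limits. The proof of Theorem 2 is by contradiction and gives no numerical value of $L_0$. It does not decide the case of a prescribed irrational exponent. It also relies on the finite-size terms that arise when distances are measured as in [1], so it does not cover couplings summed over all periodic images.
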